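\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{note}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\BB}{\mathbb B}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HS}{\mathrm{HS}}
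\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title[Optimal Hartree Approximation at High Density]{Optimal Hartree Approximation for Weakly Interacting Bosons at High Density, Uniformly in the Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider bosons at density $\varrho$ on a three-dimensional torus, with coupling constant $1/\varrho$ and a smooth superstable pair potential. The initial condensate is an arbitrary smooth bounded function. On every bounded time interval, we prove that the one-particle reduced density matrix is within trace-norm distance $C(\sqrt{\mathfrak n}+\varrho^{-1})$ of the projection onto the Hartree evolution. Here $\mathfrak n$ is the initial fraction of excited particles and $C$ does not depend on the volume. Both terms are optimal, and nothing is assumed about the energy of the state. The proof includes volume-independent bounds, at all times, for the three-dimensional Hartree equation with non-decaying data. For slowly varying condensates we also treat potentials of arbitrary sign and, for potentials of positive type, times $o(\sqrt\varrho)$.

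\medskip
\noindent\emph{Keywords: Bose--Einstein Condensation, Hartree Equation, High-Density Limit, Thermodynamic Limit.}

\noindent\emph{MSC 2020: 35Q40; 35Q55; 81V70; 81V73; 82C10.}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mean-field dynamics of a Bose--Einstein condensate is well understood when the gas fills a region comparable with the range of the interaction. An extended gas poses two further problems. First, the interaction creates a number of excitations proportional to the volume, so one cannot expand in the total number of excitations. Second, the conserved mass and energy are extensive, and do not by themselves prevent the condensate from concentrating somewhere in the box. This paper deals with both problems when the coupling constant is the inverse of the density.

\medskip\noindent\emph{Our contribution.} We derive the Hartree equation for general smooth bounded condensates, on arbitrary finite time intervals, with an error that is uniform in the volume and of optimal order in the density.

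\subsection{The Model}
Let $\Lambda_L=\R^3/L\Z^3$ with $L\ge4$, and let $\varrho\ge1$. Given a real even potential $V$ on $\R^3$, put $V_L=\sum_{q\in\Z^3}V(\cdot+Lq)$. The Hamiltonian of $N$ bosons is
\begin{equation}\label{eq:HN}
H^N=-\sum_{i=1}^N\Delta_{x_i}+\frac1\varrho\sum_{i<j}V_L(x_i-x_j).
\end{equation}
We write the order parameter as $\sqrt\varrho\,u_t$, so that the Hartree equation takes the form
\begin{equation}\label{eq:Hartree}
i\partial_tu_t=h_tu_t,\qquad h_t=-\Delta+W_t,\qquad W_t=V_L*|u_t|^2 .
\end{equation}
For fixed $L$ it is globally well posed in $L^2$ and preserves smoothness, since $V_L$ is bounded and the mass is conserved.

\subsubsection*{Comparison with Existing Literature}
Ferretti and Koskinen \cite[Theorem 2.3]{FK} derived \eqref{eq:Hartree} in the iterated limit where $L\to\infty$ is taken before $\varrho\to\infty$. They assume that $V\ge0$ and $\hat V\ge0$, and that $u_0$ is close to a macroscopic profile $\Psi(\cdot/L)$. They also impose two tail conditions on the Fourier coefficients of $u_0$, and require the energy per particle of the state to agree with the Hartree energy up to a small error $\mathfrak e$. Their theorem holds up to a finite time determined by $\Psi$. Its error is of order $(\sqrt{\mathfrak n}+\mathfrak e+\varrho^{-1})^{1/2}$, which is $\varrho^{-1/2}$ for a coherent state.

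Ferretti \cite{F} has recently extended this convergence to every compact time interval, again for condensates with a macroscopic profile. In both works the kinetic energy per particle of the condensate vanishes in the limit, and the limiting equation contains no Laplacian.

\subsubsection*{Our Contribution}
Theorem~\ref{th:main} goes beyond these results in three ways.
\begin{itemize}
\item The error is $\sqrt{\mathfrak n}+\varrho^{-1}$ for all $L$ and $\varrho$, on any interval $[0,T]$. Neither term can be improved.
\item No macroscopic profile is needed. The condensate may vary on the scale of the interaction throughout the box, so that dispersion and nonlinearity both act at leading order.
\item Only the number of initial excitations matters. Their energy may even be infinite.
\end{itemize}
For that theorem we take $V$ in the Schwartz class, which is more regularity than in \cite{FK}, but we relax positivity to superstability. Theorem~\ref{th:macro} returns to macroscopic profiles. There we obtain the optimal rate for Schwartz potentials of any sign. For all the potentials of \cite{FK} we obtain an error growing at most linearly in time.

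\subsection{Background and Related Works}
\subsubsection*{Rate of convergence}
Coherent states were introduced in this problem by Hepp \cite{H} and by Ginibre and Velo \cite{GV}. In the usual mean-field scaling the optimal rate $1/N$ is due to Rodnianski and Schlein \cite{RS} for coherent states; see \cite{CLS} for factorised states. Comparing the fluctuations with a Bogoliubov evolution, as we do below, is a standard device \cite{RS,GMM,LNS}.

\subsubsection*{Extended gases}
The works \cite{DFPP,PPS,LPS} treat dense Bose gases whose volume is at most a power of the density. Volume-independent estimates for dense Fermi gases were proved in \cite{FPS}. Local bounds on the fluctuations of mean-field lattice bosons appear in \cite{LRZ}.

\subsubsection*{Non-decaying data}
Dodson, Soffer and Spencer \cite{DSS} proved global existence with bounded data for a regularised nonlinear Schr\"odinger equation on the line. For infinite classical systems, the local energy method of Fritz and Dobrushin \cite{FD} was extended to three dimensions in \cite{CMP}, and to the Vlasov equation in \cite{CCMP}. Lemma~\ref{th:Hartree} is a counterpart of the latter results for the Hartree equation. We borrow from them the idea of measuring the energy on a scale equal to the largest velocity.

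\subsection{Outline of the Strategy}
The many-body estimate concerns the number of excitations above the Bogoliubov evolution. Its time derivative contains cubic and quartic terms, which are too large where the local number of excitations exceeds $\varrho$. We modify the observable so that, in such regions, it becomes the conserved total particle number plus bounded terms. The cut-off depends on a local $H^{-1}$ norm of the field. This norm is weak enough for the kinetic energy to commute with it boundedly, and strong enough to control the overlap with the condensate. The modified observable satisfies a Gr\"onwall inequality in which the energy never appears.

For the Hartree equation we close a bootstrap between the local energy and the largest frequency present in the solution. The energy does not give a good enough pointwise bound on $\partial_tW$. However, a fast wave spends little time where $\partial_tW$ is large. We quantify this by an escape function of the type used in local smoothing estimates \cite{Doi}.

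Section~\ref{sec:results} states the results. Section~\ref{sec:gen} describes the fluctuation dynamics and its quadratic part. Section~\ref{sec:hartree} treats the Hartree equation, and Section~\ref{sec:growth} proves the many-body estimates.

\section{Setting and Statement of Results}\label{sec:results}

\subsection{Second Quantisation}
We work on the symmetric Fock space $\mathcal F_{\rm s}$ over $L^2(\Lambda_L)$, with vacuum $\Omega$, number operator $\cN$ and annihilation operators $a(f)=\int\overline{f(x)}a_x\,dx$. Set $\eps=1/\varrho$. The operators \eqref{eq:HN} define
\[
\cH=\cK+\eps\mathcal V,\qquad \cK=\dG(-\Delta),\qquad \mathcal V=\frac12\iint V_L(x-y)\,a_x^*a_y^*a_ya_x\,dx\,dy .
\]
The Weyl operator $\cW(f)=e^{a^*(f)-a(f)}$ satisfies $\cW(f)^*a_x\cW(f)=a_x+f(x)$. For a unit vector $\xi\in\mathfrak D(\cN^{1/2})$ we put
\[
\psi_t=e^{-it\cH}\,\cW(\sqrt\varrho\,u_0)\,\xi,\qquad \xi_t=\cW(\sqrt\varrho\,u_t)^*\psi_t,\qquad \mathfrak n=\frac{\av{\xi,\cN\xi}}{\varrho L^3}.
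\]
When $\psi_0\notin\ker\cN$, which we assume whenever it is used, the one-particle reduced density matrix $\gamma_t$ has kernel $\av{a_y\psi_t,a_x\psi_t}/\av{\psi_t,\cN\psi_t}$. We denote by $\Pi_u$ the orthogonal projection onto the span of $u$.

\subsection{Main Results}
\begin{assumption}\label{ass:smooth}
$V$ is a real even Schwartz function.
\end{assumption}
\begin{assumption}\label{ass:stable}
$V$ is superstable: there is $c>0$ such that, for all $0\le n\in L^1(\R^3)$,
\[
\iint V(x-y)n(x)n(y)\,dx\,dy\ge c\int\Big(\int_{B(x,1)}n\Big)^2dx .
\]
\end{assumption}
\begin{note}
Assumption~\ref{ass:stable} holds if $V\ge0$ and $V(0)>0$, because $V$ then dominates a multiple of the indicator function of a ball. It also holds if $\hat V\ge0$ and $\hat V(0)>0$. In that case $\hat V\ge c|\hat g|^2$ for some $g\ge0$ that is positive on the closed unit ball and has $\hat g$ supported near $0$. Conversely, testing with wide flat densities shows that the assumption implies $\hat V(0)>0$.
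\end{note}

The first lemma controls the condensate.

\begin{lemma}\label{th:Hartree}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:stable} hold, let $k\in\mathbb N$ and $k'=\max\{k+6,26\}$. For all $T,M>0$ there is $C$, independent of $L$, such that every smooth solution of \eqref{eq:Hartree} with $\norm{u_0}_{C^{k'}}\le M$ satisfies $\sup_{0\le t\le T}\norm{u_t}_{C^k}\le C$.
\end{lemma}

The second controls the fluctuations. It needs no sign or stability condition.

\begin{lemma}\label{th:fluct}
There is an integer $k_0$ with the following property. Let Assumption~\ref{ass:smooth} hold, and let $u$ be a smooth solution of \eqref{eq:Hartree} with $\sup_{0\le t\le T}\norm{u_t}_{C^{k_0}}\le M$. Put $f_t(x)=\av{\xi_t,a_x\xi_t}$. Then there is $C=C(V,T,M)$ such that, for $0\le t\le T$,
\[
\av{\xi_t,\cN\xi_t}\le C\big(\av{\xi,\cN\xi}+L^3\big),\qquad
\norm{f_t}_2^2\le C\big(\av{\xi,\cN\xi}+L^3/\varrho\big).
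\]
\end{lemma}

Together they give our main result.

\begin{theo}\label{th:main}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:stable} hold, and let $k=\max\{k_0+6,26\}$. For all $T,M>0$ there is $C=C(V,T,M)$ such that
\begin{equation}\label{eq:main}
\sup_{0\le t\le T}\norm{\gamma_t-\Pi_{u_t}}_{\Tr}\le C\Big(\sqrt{\mathfrak n}+\frac1\varrho\Big)
\end{equation}
for all $L\ge4$, all $\varrho\ge1$, all unit vectors $\xi\in\mathfrak D(\cN^{1/2})$, and all smooth $u_0$ with $\norm{u_0}_2^2=L^3$ and $\norm{u_0}_{C^k}\le M$.
\end{theo}

The term $\sqrt{\mathfrak n}$ is already needed at $t=0$. Indeed, for $u_0=1$ and $\xi=\cW(\sqrt{\varrho\mathfrak n}\,e^{2\pi ix_1/L})\Omega$ the initial distance is $2\sqrt{\mathfrak n/(1+\mathfrak n)}$. The term $1/\varrho$ is also sharp.

\begin{prop}\label{th:sharp}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:stable} hold, and take $u_0=1$, $\xi=\Omega$. For every $t>0$,
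\[
\lim_{\varrho\to\infty}\limsup_{L\to\infty}\Big|\varrho\norm{\gamma_t-\Pi_{u_t}}_{\Tr}-\mathcal I(t)\Big|=0,\qquad
\mathcal I(t)=2\int_{\R^3}\hat V(p)^2\,\Big|\frac{\sin(tE_{\rm Bog}(p))}{E_{\rm Bog}(p)}\Big|^2\frac{dp}{(2\pi)^3}>0,
\]
where $E_{\rm Bog}(p)^2=|p|^4+2|p|^2\hat V(p)$.
\end{prop}

We now turn to condensates with a macroscopic profile. Fix $\Psi\in L^\infty(\Lambda_1)$ with $\norm\Psi_{L^2}=1$, and let $u_0\in L^2(\Lambda_L)$ and $\xi$ depend on $\varrho$ and $L$. Write $\mathfrak b=\hat V(0)$ and $\mathscr E[u]=\norm{\nabla u}_2^2+\frac12\int(V_L*|u|^2)|u|^2$, and set
\begin{align*}
\mathfrak d_\varrho&=\limsup_{L\to\infty}\Big(\sqrt{\mathfrak n}+L^{-3/2}\norm{u_0-\Psi(\cdot/L)}_2\Big),\\
\mathfrak e_\varrho&=\limsup_{L\to\infty}\Big(\max\Big\{\frac{\av{\psi_0,\cH\psi_0}}{\varrho L^3},\frac{\mathscr E[u_0]}{L^3}\Big\}-\frac{\mathfrak b}2\norm\Psi_{L^4}^4\Big)_+ .
\end{align*}
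The second quantity is used only in part (ii) below.

\begin{theo}\label{th:macro}
Suppose $\mathfrak d_\varrho\le\frac12$, and let $\Delta_\varrho(T)=\limsup_{L\to\infty}\sup_{0\le t\le T}\norm{\gamma_t-\Pi_{u_t}}_{\Tr}$.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{ass:smooth} alone, $\Delta_\varrho(T)\le C(\mathfrak d_\varrho+\varrho^{-1})$, where $C$ depends only on $V$, $T$ and $\norm\Psi_{L^\infty}$.
\item[(ii)] Let $V$ be real, even and continuous, with $|V(x)|\le C_0\av x^{-3-\delta_0}$ for some $C_0,\delta_0>0$, and with $\hat V\ge0$. Let $u_0\in H^1$ and $\psi_0\in\mathfrak D(\cK^{1/2})\cap\mathfrak D(\cN)$. Then
\[
\Delta_\varrho(T)\le C\Big(\mathfrak d_\varrho+T\sqrt{\mathfrak d_\varrho+\mathfrak e_\varrho+\varrho^{-1}}\Big),
\]
where $C$ depends only on $V$ and $\norm\Psi_{L^\infty}$.
\end{enumerate}
\end{theo}

\begin{note}
Under the hypotheses of \cite[Theorem 2.3]{FK}, the functions $u_0$ and $\Psi$ are bounded in the iterated limit, the kinetic energy per particle of $u_0$ vanishes, and the two energies in $\mathfrak e_\varrho$ agree asymptotically. Hence $\mathfrak d_\varrho,\mathfrak e_\varrho\to0$. So (ii) gives the convergence asserted there for every $T$, and even lets $T$ grow with $\varrho$. For $\xi=\Omega$ and $u_0=\Psi(\cdot/L)$ with $\Psi\in H^1\cap L^\infty$, it gives $\Delta_\varrho(T)\le CT/\sqrt\varrho$. Part (i) needs neither tail conditions nor an energy condition.
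\end{note}

\begin{note}
The constant in \eqref{eq:main} must in general depend on $T$, since $\mathcal I(t)$ grows exponentially if $E_{\rm Bog}^2$ takes negative values. We have not optimised this dependence. Moreover, all our estimates are averages over the box. We do not prove convergence of a local observable at a prescribed point, a question raised in \cite{FK,F}.
\end{note}

\subsection*{Notation Adopted}
We write $\av x=(1+|x|^2)^{1/2}$, using the torus distance for points of $\Lambda_L$. A dot denotes a time derivative, and $a^\#$ is either $a$ or $a^*$. For an operator $Y$ and a given vector $\xi$, we abbreviate $\av Y=\av{\xi,Y\xi}$. We view $a\xi$ as the element $x\mapsto a_x\xi$ of $L^2(\Lambda_L)\otimes\mathcal F_{\rm s}$. One-body operators act on the first factor and Fock space operators on the second. Constants implied by $\lesssim$ never depend on $L$ or $\varrho$.

\section{Generator of the Fluctuation Dynamics}\label{sec:gen}

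In this section $u$ satisfies the hypotheses of Lemma~\ref{th:fluct}, and constants may depend on $V,T,M$. Here and in Section~\ref{sec:growth} only a fixed finite number of derivatives of $u$ is used; this number defines $k_0$.

Conjugating $\cH$ with the Weyl operator and using \eqref{eq:Hartree} gives, up to a real scalar, $i\partial_t\xi_t=\mathcal G(t)\xi_t$ (see \cite{RS} or \cite[Section 3]{FK}), where
\begin{align*}
\mathcal G&=\mathbb H+\sqrt\eps\,\mathcal Q+\eps\mathcal V,\qquad
\mathcal Q=\iint V_L(x-y)\,\overline{u(y)}\,a_x^*a_xa_y+\text{h.c.},\\
\mathbb H&=\dG(h+K_1)+\frac12\Big(\iint K_2(x,y)\,a_x^*a_y^*+\text{h.c.}\Big).
\end{align*}
The kernels are $K_1(x,y)=u(x)V_L(x-y)\overline{u(y)}$ and $K_2(x,y)=u(x)V_L(x-y)u(y)$. We split the Heisenberg derivative as
\[
\cD=\partial_t+i[\mathcal G,\cdot]=\cD_0+\sqrt\eps\,\cD_1+\eps\cD_2,\qquad \cD_0=\partial_t+i[\mathbb H,\cdot],\quad \cD_1=i[\mathcal Q,\cdot],\quad\cD_2=i[\mathcal V,\cdot].
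\]
Let $\phi=a(u_t)+a^*(u_t)$. Conservation of the particle number says that, for every $\eps$,
\begin{equation}\label{eq:number}
\cD(\cN+\eps^{-1/2}\phi)=0 .\qquad\text{In particular,}\quad \cD_0\phi=0,\quad \cD_0\cN+\cD_1\phi=0 .
\end{equation}

We need a weighted bound for linear propagators on $\R^3$. For $z\in\R^3$ put
\[
\norm f_{k,z}=\sum_{|\alpha|+|\beta|\le k}\norm{(x-z)^\alpha\partial^\beta f}_{L^2(\R^3)} .
\]

\begin{prop}\label{th:linear}
Let $P(t,s)$ be the propagator of $-\Delta+W_t$ on $\R^3$, where $W$ is real and $\sup_{t\le T}\norm{W_t}_{C^k}\le F$ with $F\ge1$. Then $\norm{P(t,s)f}_{k,z}\le C_{k,T}F^k\norm f_{k,z}$ for $0\le s,t\le T$.
\end{prop}
\begin{proof}
The commutator of $(x-z)^\alpha\partial^\beta$ with $-\Delta$ has lower degree in $x-z$ and no higher total degree. Its commutator with $W$ consists of terms $(\partial^{\beta-\beta'}W)(x-z)^\alpha\partial^{\beta'}$ with $|\beta'|<|\beta|$. Duhamel's formula and induction on $2|\alpha|+|\beta|$ give $\norm{(x-z)^\alpha\partial^\beta P(t,s)f}\le CF^{|\alpha|+|\beta|}\norm f_{k,z}$.
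\end{proof}

Consider kernels on $\R^3\times\R^3$ that are invariant under simultaneous translations by $L\Z^3$, with the norms
\[
\norm K_{(N)}=\max_{|\alpha|,|\beta|\le N}\ \sup_{x,y}\ \av{x-y}^N|\partial_x^\alpha\partial_y^\beta K(x,y)| .
\]
For $N\ge4$ these norms are submultiplicative up to a constant. Such kernels act on periodic functions, and their periodisations obey the same bounds on $\Lambda_L$. We call a kernel \emph{regular} if $\norm K_{(N)}\lesssim1$, for an $N$ as large as the argument requires. A regular kernel has operator norm $O(1)$ and Hilbert--Schmidt norm $O(L^{3/2})$ on $L^2(\Lambda_L)$.

\begin{prop}\label{th:Bog}
There are regular kernels $\alpha,\beta,\alpha',\beta'$, vanishing at $t=0$ and with regular time derivatives, such that
\[
b=(1+\alpha)a+\beta a^*\qquad\text{has the inverse}\qquad a=(1+\alpha')b+\beta'b^* .
\]
The field $b$ is unitarily equivalent to $a$, and $\cN_b=\int b_x^*b_x\,dx$ satisfies $\cD_0\cN_b=0$.
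\end{prop}
\begin{proof}
For the column $\mathbf a=(a,a^*)$ we have $i[\mathbb H,\mathbf a]=-i(\mathbf h+\mathbf K)\mathbf a$, with
\[
\mathbf h=\begin{pmatrix}h&0\\0&-h\end{pmatrix},\qquad \mathbf K=\begin{pmatrix}K_1&K_2\\-\bar K_2&-\bar K_1\end{pmatrix}.
\]
Let $\Theta$ solve $\dot\Theta=-i[\mathbf h,\Theta]+i\Theta\mathbf K$ with $\Theta(0)=1$, and put $(b,b^*)=\Theta\mathbf a$. Then $\cD_0b=-ihb$, whence $\cD_0\cN_b=0$.

Let $\mathbf P$ be the propagator of $\mathbf h$. Then $\Theta=\mathbf P\,\Xi\,\mathbf P^{-1}$, where $\dot\Xi=i\,\Xi\,\mathbf P^{-1}\mathbf K\mathbf P$. By Proposition~\ref{th:linear} and Sobolev's inequality, applied in each variable, multiplication by $\mathbf P^{\pm1}$ on either side preserves regularity, with a finite loss in $N$. The Dyson series for $\Xi^{\pm1}$ therefore show that $\Theta^{\pm1}-1$ are regular. By the equation, so are their time derivatives.

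Finally, let $\Sigma=\operatorname{diag}(1,-1)$. Since $\mathbf K\Sigma$ is self-adjoint, $\Theta\Sigma\Theta^*=\Sigma$ for all $t$. Thus $\Theta$ is a Bogoliubov map whose off-diagonal part is Hilbert--Schmidt. Such maps are unitarily implementable \cite{Sh}.
\end{proof}

The commutation relations give $\norm{\beta'b^*\xi}^2=\norm{\beta'}_{\HS}^2+O(\av{\cN_b})$. Hence, for unit vectors $\xi$,
\begin{equation}\label{eq:compare}
\big|\av\cN^{1/2}-\norm{\beta'}_{\HS}\big|\lesssim\av{\cN_b}^{1/2},\qquad \av\cN\lesssim\av{\cN_b}+L^3,\qquad \int|\av{a_x}|^2dx\lesssim\av{\cN_b}.
\end{equation}
Expanding $\int b_x^*b_x$ without reordering, we see that $\BB=\cN_b-\cN$ is a sum of four terms $\iint K(x,y)a_x^\#a_y^\#$ with $K$ and $\dot K$ regular. By \eqref{eq:number},
\begin{equation}\label{eq:cancel}
\cD_0\BB-(\eps^{-1/2}\cD_0+\cD_1)\phi=0 .
\end{equation}

\section{The Hartree Equation on the Torus}\label{sec:hartree}

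In Sections~\ref{sec:energy} and~\ref{sec:freq} we regard $u$ as a periodic function on $\R^3$ and integrate over $\R^3$. Assumptions~\ref{ass:smooth} and~\ref{ass:stable} are in force.

\subsection{Local Energy}\label{sec:energy}
Let $\sigma(x)=\av x^{-20}$ and
\[
n=|u|^2,\qquad j=2\Im(\bar u\nabla u),\qquad m=\sigma*n,\qquad e=n+|\nabla u|^2+m^2,\qquad \bar e=\sigma*e .
\]
The values of $m$ on a unit ball are comparable, and $\int_{B(x,1)}n\lesssim m(x)$. Hence $m^2\lesssim\bar e$. For any weight $\omega$ whose values on unit balls are comparable, we also get
\begin{equation}\label{eq:nm}
\int\omega\,n\,m^s\lesssim\int\omega\,m^{s+1},\qquad s=1,2 .
\end{equation}
The local conservation laws read
\[
\dot n=-\operatorname{div}j,\qquad \ddot n=4\sum_{k,l}\partial_k\partial_l\Re(\partial_k\bar u\,\partial_lu)-\Delta^2n+2\operatorname{div}(n\nabla W).
\]
Convolve with $V$ and let all derivatives fall on it. Then $|\partial^\alpha W|\lesssim m$, and Cauchy--Schwarz together with \eqref{eq:nm} gives, for every $\alpha$,
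\begin{equation}\label{eq:W}
|\partial^\alpha W|\le C_\alpha\bar e^{1/2},\qquad|\partial^\alpha\dot W|\le C_\alpha\bar e^{3/4},\qquad|\partial^\alpha\ddot W|\le C_\alpha\bar e .
\end{equation}

For $R\ge1$ and $z\in\R^3$ let $\omega(x)=\av{(x-z)/R}^{-8}$, and define
\[
\mathscr E_\omega=\int\omega\big(n+|\nabla u|^2+\tfrac12Wn\big),\qquad E(t,R)=\sup_zR^{-3}\int\omega\,e .
\]
Write $D=-i\nabla$, and fix $\theta\in C_c^\infty(B(0,3))$ equal to $1$ on $B(0,2)$.

\begin{prop}\label{th:energy}
There are $R_*,C_1\ge1$, depending only on $V$, such that $C_1^{-1}\int\omega e\le\mathscr E_\omega\le C_1\int\omega e$ for $R\ge R_*$. If moreover, at some time and for some $v\ge1$,
\begin{equation}\label{eq:low}
\norm m_\infty\le v^2\qquad\text{and}\qquad\norm{\Delta(1-\theta(D/v))u}_\infty\le1,
\end{equation}
then $\dot{\mathscr E}_\omega\le C_1vR^{-1}(\mathscr E_\omega+R^3)$ at that time.
\end{prop}
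\begin{proof}
The upper bound follows from \eqref{eq:nm}. For the lower bound, note that
\[
\big|\omega(x)-\sqrt{\omega(x)\omega(y)}\big|\,|V(x-y)|\lesssim R^{-1}\omega(x)\sigma(x-y).
\]
Assumption~\ref{ass:stable}, applied to $\sqrt\omega\,n$, therefore gives
\[
\int\omega Wn\ge c\norm{1_{B(0,1)}*(\sqrt\omega\,n)}_{L^2}^2-CR^{-1}\int\omega m^2 .
\]
Since $\sqrt\omega\,m\lesssim\av\cdot^{-16}*1_{B(0,1)}*(\sqrt\omega\,n)$, Young's inequality bounds the first term below by $c'\int\omega m^2$. This proves the lower bound for large $R$.

Next, the equation gives
\[
\dot{\mathscr E}_\omega=\int\nabla\omega\cdot\big(j-2\Re(\dot u\nabla\bar u)\big)+\frac12\iint n(x)\,j(y)\cdot\nabla_y\big[(\omega(x)-\omega(y))V(x-y)\big].
\]
Hence $|\dot{\mathscr E}_\omega|\lesssim R^{-1}\int\omega|\nabla u|\,(|u|+m|u|+|\Delta u|)$. By \eqref{eq:nm} and \eqref{eq:low}, $\int\omega m^2|u|^2\lesssim v^2\int\omega m^2$. The operator $\nabla\theta(D/v)$ has norm $O(v)$ on $L^2(\omega\,dx)$, so $\int\omega|\Delta u|^2\lesssim v^2\int\omega|\nabla u|^2+R^3$. Cauchy--Schwarz concludes the proof.
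\end{proof}

\subsection{Control of High Frequencies}\label{sec:freq}
We use the following facts about the Weyl quantisation $s\mapsto s^w$; see \cite[Chapter 4]{Z}, with semiclassical parameter $1/v$. Let $S_v$ be the class of symbols with $|\partial_x^\alpha\partial_p^\beta s|\le C_{\alpha\beta}v^{-|\beta|}$. All bounds below are in operator norm on $L^2(\R^3)$.
\begin{enumerate}
\item[(a)] If $s\in S_v$, then $s^w=O(1)$.
\item[(b)] A product of such operators has an asymptotic expansion, to any order in $1/v$, whose terms are products of derivatives of the symbols. In particular, $i[s^w,\tilde s^w]=(\nabla_ps\cdot\nabla_x\tilde s-\nabla_xs\cdot\nabla_p\tilde s)^w+O(v^{-2})$.
\item[(c)] If $0\le s\in S_v$, then $s^w\ge-Cv^{-1}$ (sharp G\aa rding inequality).
\end{enumerate}

\begin{prop}\label{th:freq}
Given $E_*$, there is $\mu=\mu(V,E_*)\ge1$ with the following property. Let $v(t)=v_0e^{\mu t}$, with $v_0$ large enough in terms of $V,E_*,T,M$. Suppose that $\norm{u_0}_{C^{26}}\le M$ and that $E(t,v(t))\le2E_*$ on $[0,t_1]\subset[0,T]$. Then \eqref{eq:low} holds on $[0,t_1]$ with $v=v(t)$.
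\end{prop}
\begin{proof}
\emph{Step 1: the escape function.} In this step constants depend on $V$ and $E_*$ but not on $\mu$; we take $v_0$ so large that $\mu v_0^{-2/3}\le1$. The hypothesis gives
\begin{equation}\label{eq:ebar}
\sup_x\bar e(x)+\sup_z\int_{B(z,2v)}\bar e\lesssim v^3 .
\end{equation}
Thus $m\lesssim v^{3/2}$, which proves the first bound in \eqref{eq:low} for large $v_0$. By \eqref{eq:W}, $\partial^\alpha W=O(v^{3/2})$ and $\partial^\alpha\dot W=O(v^{9/4})$.

Fix a smooth $\Upsilon\ge0$ with $\Upsilon(s)=0$ for $|s|\le1$ and $\Upsilon(s)=|s|$ for $|s|\ge2$. The large part of $\dot W$ is measured by
\[
q=v^2\sum_{|\alpha|\le4}\Upsilon(v^{-2}\partial^\alpha\dot W).
\]
Wherever one of the arguments of $\Upsilon$ has modulus at least $1$, \eqref{eq:W} gives $v^2\lesssim\bar e^{3/4}\lesssim v^{-2/3}\bar e$. It follows that
\begin{equation}\label{eq:q}
q\lesssim v^{-2/3}\bar e,\qquad|\dot q|\lesssim(1+\mu v^{-2/3})\,\bar e\lesssim\bar e,\qquad|\dot W(x)|\lesssim v^2+\int_{B(x,1)}q .
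\end{equation}
The last bound uses the embedding $W^{4,1}\subset L^\infty$ on a unit ball.

Let $X$ be the convolution of $q$ with the vector field $A\,\theta_1(y/v)\,y/\av y$. Here $0\le\theta_1\in C_c^\infty(B(0,2))$ equals $1$ on $B(0,1)$, and $A$ is a constant. By \eqref{eq:ebar} and \eqref{eq:q},
\[
\partial^\alpha X=O(v^{7/3}),\qquad\partial^\alpha\dot X=O(v^3).
\]
The Hessian of $\av y$ is at least $\av y^{-3}$, and the derivative of the cut-off contributes $O(v^{4/3})$ to $\nabla X$. So we can fix $A$ such that, for every unit vector $\hat p$,
\begin{equation}\label{eq:mor}
\hat p\cdot(\hat p\cdot\nabla)X\ge|\dot W|-Cv^2 .
\end{equation}

On the shell $v\le|p|\le2v$ define
\[
G(t,x,p)=v^{-2}\Big(|p|^2+W-\frac{X\cdot p}{|p|^2}\Big)=\frac{|p|^2}{v^2}+O(v^{-1/2}).
\]
Let $\mathsf D=\partial_t+2p\cdot\nabla_x-\nabla W\cdot\nabla_p$. With $\hat p=p/|p|$ we compute
\[
\mathsf DG=-2\mu G+v^{-2}\Big(\dot W-2\hat p\cdot(\hat p\cdot\nabla)X-\frac{\dot X\cdot p}{|p|^2}+\nabla W\cdot\nabla_p\frac{X\cdot p}{|p|^2}\Big).
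\]
The last two terms in the bracket are $O(v^2)$ and $O(v^{11/6})$. By \eqref{eq:mor}, $\mathsf DG\le-2\mu G+C_2$ with $C_2$ independent of $\mu$. Choose $\mu=\max\{1,C_2\}$. As $G\ge\frac12$ for large $v_0$, we obtain $\mathsf DG\le0$. Moreover, $G$ and $v^{-1/3}\mathsf DG$ satisfy the estimates of $S_v$ on the shell.

\emph{Step 2: propagation.} From now on constants may also depend on $\mu,T,M$, but not on $v_0$. Take a smooth partition of unity $\sum_{z\in\Z^3}\eta(x-z)=1$ with $\eta$ compactly supported, and set $\varphi_z(t)=P(t,0)\big(\eta(\cdot-z)u_0\big)$. Then $u=\sum_z\varphi_z$, as one sees by testing against Schwartz solutions of the linear equation. Fix $z$, write $\varphi=\varphi_z$, and put
\[
\tau(r)=\sup_{t\le t_1}\norm{1_{\{|D|\ge rv(t)\}}\varphi(t)}_{L^2}^2 .
\]
We claim that, for $1<r<r'<2$ and $v_0$ large,
\begin{equation}\label{eq:rec}
\tau(r')\lesssim v_0^{-1/2}\tau(r)+v_0^{-52}.
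\end{equation}

Choose $r<r_1<r_2<r'$ and a smooth non-decreasing $F$ equal to $0$ below $r_1^2$ and to $1$ above $r_2^2$. Let $s=F(G)$ on the shell, extended by $0$ inside and by $1$ outside. Then $s\in S_v$, and $\mathsf Ds\in v^{1/3}S_v$ is non-positive. Since Weyl quantisation is exact for commutators with $-\Delta$,
\[
\frac d{dt}\av{\varphi,s^w\varphi}=\av{\varphi,B\varphi},\qquad B=(\partial_ts+2p\cdot\nabla_xs)^w+i[W,s^w].
\]
By (b), $B=(\mathsf Ds)^w+O(v^{3/2-2})$. So (c) gives $B\le Cv^{-1/2}$.

Let $\pi=\pi(D/v)$ be a smooth multiplier with values in $[0,1]$, vanishing for $|p|\le rv$ and equal to $1$ for $|p|\ge\frac12(r+r_1)v$. For large $v_0$ it equals $1$ near the support of $s$. By (b), $B=\pi B\pi+O(v^{-52})$ and $s^w=\pi s^w\pi+O(v^{-52})$. Also $\norm{\pi\varphi(0)}^2\lesssim v_0^{-52}$, because $\varphi(0)$ is bounded in $H^{26}$. Integrating in time, we get
\[
\av{\varphi,s^w\varphi}\lesssim v_0^{-1/2}\tau(r)+v_0^{-52}.
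\]
Finally, let $\pi_1(p/v)$ be a smooth cut-off with values in $[0,1]$, equal to $1$ for $|p|\ge r'v$ and vanishing for $|p|\le\frac12(r_2+r')v$. Then $s-\pi_1\ge0$. Applying (c) to this symbol, sandwiched by $\pi$ as before, yields
\[
\av{\varphi,s^w\varphi}\ge\norm{1_{\{|D|\ge r'v\}}\varphi}^2-Cv_0^{-1}\tau(r)-Cv_0^{-52}.
\]
This proves \eqref{eq:rec}.

\emph{Step 3: summation.} Since $\tau\lesssim1$, finitely many iterations of \eqref{eq:rec} give $\tau(2)\lesssim v_0^{-52}$. So $\varphi_z^{\rm hi}=(1-\theta(D/v))\varphi_z$ has $L^2$ norm $O(v_0^{-26})$. Proposition~\ref{th:linear}, with $F\lesssim v_0^{3/2}$, gives $\norm{\varphi_z^{\rm hi}}_{16,z}\lesssim v_0^{24}$. Integration by parts gives $\norm f_{8,z}^2\lesssim\norm f_{L^2}\norm f_{16,z}$, so $\norm{\varphi_z^{\rm hi}}_{8,z}\lesssim v_0^{-1}$. By Sobolev's inequality,
\[
|\Delta\varphi_z^{\rm hi}(x)|\lesssim v_0^{-1}\av{x-z}^{-4}.
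\]
Summing over $z$ proves the second bound in \eqref{eq:low} for large $v_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:Hartree}]
We have $E(0,R)\le E_0$ for all $R\ge1$, with $E_0$ depending only on $M$. Put $E_*=C_1\exp(C_1)(C_1E_0+1)$. Take $\mu$ and $v_0\ge R_*$ as in Proposition~\ref{th:freq}.

Suppose that $E(t,v(t))\le2E_*$ on $[0,t_1]$. For $t\le t_1$ we apply Proposition~\ref{th:energy} on $[0,t]$ with the fixed radius $R=v(t)$. Since $R^{-1}\int_0^tv(s)\,ds\le1/\mu\le1$, Gr\"onwall's lemma gives $E(t,v(t))\le E_*$. The function $t\mapsto E(t,v(t))$ is continuous, so this bound holds on all of $[0,T]$.

By \eqref{eq:W} and \eqref{eq:ebar}, all derivatives of $W$ in $x$ are now bounded on $[0,T]$ independently of $L$. Proposition~\ref{th:linear} gives $\norm{\varphi_z(t)}_{k+6,z}\lesssim1$. Hence $|\partial^\beta\varphi_z(t,x)|\lesssim\av{x-z}^{-4}$ for $|\beta|\le k$, and we sum over $z$.
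\end{proof}

\subsection{Slowly Varying Data}
For macroscopic profiles, stability of the potential is not needed.

\begin{prop}\label{th:slow}
Let Assumption~\ref{ass:smooth} hold and $\Psi\in C^\infty(\Lambda_1)$. Let $\tilde u$ solve \eqref{eq:Hartree} with $\tilde u_0=\Psi(\cdot/L)$. Then $\limsup_{L\to\infty}\sup_{t\le T}\norm{\tilde u_t}_{C^k}\le\norm\Psi_{L^\infty}$ for all $k$ and $T$.
\end{prop}
\begin{proof}
As in \cite{FK}, we use the Wiener norm $\sum_p\av p^k|c_p|$ of a Fourier series $\sum_pc_pe^{ip\cdot x}$. It is an algebra norm up to a constant, it dominates the $C^k$ norm, and it is preserved by $e^{it\Delta}$. Convolution with $V_L$ is bounded for it. The function
\begin{equation}\label{eq:w}
w_t=\big(e^{-it\mathfrak b|\Psi|^2}\Psi\big)(\cdot/L)
\end{equation}
is bounded in this norm uniformly in $L$. It solves \eqref{eq:Hartree} up to an error $O(1/L)$, because $|\hat V(p)-\mathfrak b|\lesssim|p|$. Duhamel's formula, Gr\"onwall's lemma and continuity give $\tilde u_t-w_t=O(1/L)$ on $[0,T]$. Finally, $\norm{w_t}_{C^k}\le\norm\Psi_{L^\infty}+O(1/L)$.
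\end{proof}

\section{Growth Control of Fluctuations}\label{sec:growth}

We return to the hypotheses of Lemma~\ref{th:fluct}. Our aim is the bound
\begin{equation}\label{eq:goal}
\av{\xi_t,\cN_b(t)\,\xi_t}\lesssim\av{\xi,\cN\xi}+\eps L^3,\qquad0\le t\le T .
\end{equation}

\subsection{Local Operators}
Let $\ell=L/\lfloor L\rfloor$. To each $z\in\ell\Z^3/L\Z^3$ we attach the \emph{cell} $S_z=z+(-\ell,\ell)^3$. Choose real functions $\chi_z\in C_c^\infty(S_z)$, with uniformly bounded derivatives, such that $\sum_z\chi_z^2=1$. We use four notions.
\begin{itemize}
\item A \emph{bump at $z$} is a function $e=\chi_z^2g$ with $\norm g_{C^2}\lesssim1$.
\item A \emph{monomial of degree $r$} is a product of factors $a^\#(e)$, of weight $1$, and $\dG(e)$, of weight $2$, where the $e$ are bumps. Its total weight must be at most $r$ and have the parity of $r$. The commutator of monomials of degrees $r,r'$ is a sum of boundedly many monomials of degree $r+r'-2$, with bounded coefficients.
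\item A \emph{local sum} is a series $\sum_j\lambda_jY_j$. Each $Y_j$ acts only on the particles in a union $S_j$ of boundedly many cells, and for each cell the sum of $|\lambda_j|$ over the terms involving that cell is $O(1)$. In particular $\sum_j|\lambda_j|\lesssim L^3$. Operators attached to disjoint sets commute, so the commutator of two local sums is a local sum of commutators.
\item For such a union $S$, let $\nu=1+\dG(1_S)$. We write $Y=O(F(\nu))$ if $Y$ changes $\nu$ by a bounded amount and $\norm{Y1_{\{\nu=n\}}}\lesssim F(n)$. For the powers of $\nu$ used below, these bounds multiply. A monomial of degree $r$ is $O(\nu^{r/2})$. Moreover,
\begin{equation}\label{eq:band}
Y=O(\nu^{s+s'})\quad\Longrightarrow\quad|\av{\eta,Y\zeta}|\lesssim\norm{\nu^s\eta}\,\norm{\nu^{s'}\zeta}.
\end{equation}
\end{itemize}

Cut off a smooth function outside a neighbourhood of $S_z$ and expand it in a Fourier series. This writes its product with $\chi_z^2$ as a series in the time-independent bumps $\av q^{-2}\chi_z^2e^{i\pi q\cdot(x-z)/2\ell}$, $q\in\Z^3$. For $u$ and $W$ the coefficients are $O(\av q^{-4})$. For a regular kernel and a pair of cells they are $O(\av q^{-4}\av{q'}^{-4}\av{z-z'}^{-4})$. The same bounds hold for the time derivatives.

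Therefore $\mathcal G$ is $\cK$ plus a local sum of operators of the forms
\begin{equation}\label{eq:Z}
\dG(e),\quad a^\#(e)a^\#(e');\qquad\sqrt\eps\,\dG(e)a(e')\ \text{and its adjoint};\qquad\eps\,\dG(e)\dG(e'),\quad\eps\,\dG(e).
\end{equation}
The three groups come from $\mathbb H$, $\mathcal Q$ and $\mathcal V$, and we assign them the degrees $2$, $3$ and $4$. Below, $Z$ is one of these operators or $\cK$, which is assigned degree $2$. Similarly,
\begin{equation}\label{eq:P}
\BB-\eps^{-1/2}\phi=\sum_j\lambda_j(t)P_j,\qquad P_j=a^\#(e)a^\#(e')\quad\text{or}\quad P_j=\eps^{-1/2}a^\#(e),
\end{equation}
with degrees $2$ and $1$ respectively. This is a local sum, and so is its time derivative.

The following proposition identifies the errors that $\cN_b$ controls. If $S$ is a union of cells $S_z$, let $w_S(x)$ be the sum of $\av{x-z}^{-4}$ over these $z$, and put $\cL_S=\int w_S(x)\,b_x^*b_x\,dx$. For every local sum, $\sum_j|\lambda_j|\cL_{S_j}\lesssim\cN_b$.

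\begin{prop}\label{th:local}
Let $\mathcal C$ be zero, or a sum of boundedly many monomials of degree $3$ in $S$ with bounded coefficients. Suppose that
\[
Y=O(\nu)\ \text{ for }\eps\nu\ge1,\qquad Y=\sqrt\eps\,\mathcal C+O(\eps\nu^2)\ \text{ for }\eps\nu\le1 .
\]
Then $|\av Y|\lesssim\av{\cL_S}+\eps$ for all unit vectors $\xi\in\mathfrak D(\cN)$.
\end{prop}
\begin{proof}
Write $\cL=\cL_S$ and $w=w_S$. We first show that
\begin{equation}\label{eq:nuL}
\norm{\nu\eta}\lesssim\norm{(\cL+1)\eta},\qquad\norm{\nu^{1/2}\eta}\lesssim\norm{(\cL+1)^{1/2}\eta}.
\end{equation}
Express $\nu$ through $b$ and put it in normal order. We get $\int_Sb_x^*b_x$, a bounded constant, and terms $\iint K(x,y)b_x^\#b_y^\#$ with $|K(x,y)|\lesssim w(x)w(y)$. The first is a multiplication operator dominated by $C\cL$ in the Fock representation of $b$. For the last, use the commutation relations, Cauchy--Schwarz with weight $w$, and the bounds $\int w\lesssim1$ and $\iint w(x)w(y)\norm{b_xb_y\eta}^2\le\norm{\cL\eta}^2$. This proves the first inequality. The second follows from operator monotonicity of the square root.

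Next we show that
\begin{equation}\label{eq:cubic}
|\av{\eta,\mathcal C\eta}|\lesssim\norm{\cL^{1/2}\eta}\,\norm{\nu\eta}.
\end{equation}
If $e$ is bounded and supported in $S$, then $a^\#(e)=b(f)+b^*(g)$ with $|f|+|g|\lesssim w$. Thus $\norm{b(f)\eta}+\norm{b(g)\eta}\lesssim\norm{\cL^{1/2}\eta}$, which settles the case of a single field. Any other monomial of degree $3$, or its adjoint, has the form $Q\,a^\#(e)$ with $Q$ of degree $2$. Write
\[
Q\,a^\#(e)=Q\,b(f)+b^*(g)\,Q+[Q,b^*(g)].
\]
The first two terms obey \eqref{eq:cubic}. The commutator is a sum of single fields with bounded coefficient functions supported in $S$, so it obeys \eqref{eq:cubic} too.

The hypotheses imply, for all values of $\nu$, that
\[
Y=O(\nu),\qquad Y=O(\sqrt\eps\,\nu^{3/2}),\qquad Y-\sqrt\eps\,\mathcal C=O(\eps\nu^2).
\]
Split $\xi=\xi_<+\xi_>$ with $\xi_<=1_{\{\cL\le1/\eps\}}\xi$. By \eqref{eq:nuL},
\[
\norm{\cL^{1/2}\xi_<}^2+\eps\norm{\nu\xi_<}^2+\norm{\nu^{1/2}\xi_>}^2\lesssim\av\cL+\eps .
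\]
Now apply \eqref{eq:band}. Use the first bound on $Y$ for $\av{\xi_>,Y\xi_>}$, the second for the two mixed terms, and the third together with \eqref{eq:cubic} for $\av{\xi_<,Y\xi_<}$. This gives
\[
|\av Y|\lesssim\norm{\nu^{1/2}\xi_>}^2+\sqrt\eps\,\norm{\nu\xi_<}\big(\norm{\nu^{1/2}\xi_>}+\norm{\cL^{1/2}\xi_<}\big)+\eps\norm{\nu\xi_<}^2\lesssim\av\cL+\eps.\qedhere
\]
\end{proof}

\subsection{The Truncated Number of Excitations}
Let $\delta\in(0,1]$, to be fixed below, and $\kappa=\delta\eps$. With $G_0=(1-\Delta)^{-1}$, define
\[
A_z=\chi_zG_0\chi_z,\qquad\cM_z=\dG(A_z),\qquad R_z=(1+\kappa\cM_z)^{-1},\qquad J_z=1-R_z .
\]
These operators act only in $S_z$ and commute with $\nu$ whenever $S\supset S_z$. We have $\sum_z\cM_z\le\cN$ and $J_z^2\le\kappa\cM_zJ_z$. Since $|\av{\chi_zg,f}|\le\norm g_{H^1}\norm{G_0^{1/2}\chi_zf}_2$, we also have
\begin{equation}\label{eq:aM}
\norm{a^\#(\chi_zg)\eta}\le\norm g_{H^1}\norm{(\cM_z+1)^{1/2}\eta},\qquad
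\norm{a^\#(\chi_zg)R_z^{1/2}}=O(\kappa^{-1/2}\norm g_{H^1}).
\end{equation}

Introduce the truncated fields
\[
\tilde a_x=\sum_z\chi_z(x)^2R_za_x,\qquad\tilde b=(1+\alpha)\tilde a+\beta\tilde a^*,\qquad\tilde\phi=\sum_z(1-J_z^2)\,a(\chi_z^2u)+\text{h.c.},
\]
and let $\tilde\BB=\int(\tilde b_x^*\tilde b_x-\tilde a_x^*\tilde a_x)\,dx$. Our observable is
\[
\cA=\cN+\eps^{-1/2}(\phi-\tilde\phi)+\tilde\BB .
\]
No reordering was used in expanding $\BB$. Hence $\tilde\BB-\eps^{-1/2}\tilde\phi=\sum_j\lambda_j\tilde P_j$, with the coefficients of \eqref{eq:P}. For a bump $e$ at $z$, the operator $\tilde P_j$ is obtained by replacing $a(e)$ with $R_za(e)$ in the quadratic terms and with $(1-J_z^2)a(e)$ in the linear ones, and $a^*(e)$ with the adjoint.

\begin{prop}\label{th:coercive}
For a sufficiently small $\delta=\delta(V,T,M)$ we have $\cN_b\le C(\cA+C\eps L^3)$ on $[0,T]$, and $\cA(0)\le C\cN$.
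\end{prop}
\begin{proof}
In this proof constants do not depend on $\delta$. For a unit vector $\xi$ put
\[
I=\sum_z\norm{J_z^{1/2}\chi_za\xi}^2,\qquad I'=\sum_z\av{\cM_zJ_z}.
\]
Convexity of the squared norm and $R_z^2\le1-J_z$ give
\begin{equation}\label{eq:jensen}
\norm{\tilde a\xi}^2\le\av\cN-I,\qquad\norm{(a-\tilde a)\xi}^2\le I .
\end{equation}

To compare $I'$ with $I$, fix $z$ and let $c=G_0^{1/2}\chi_za$, so that $c^*c=\cM_z$. Then
\[
[c,J_z]=\kappa R_z\,G_0^{1/2}\chi_z^2G_0^{1/2}\,c\,R_z,\qquad\text{so}\qquad\norm{[c,J_z]\xi}\le\kappa\norm{c\xi}.
\]
Thus $\av{\cM_zJ_z}=\av{c\xi,cJ_z\xi}\le\norm{J_z^{1/2}c\xi}^2+\kappa\av{\cM_z}$. As $G_0\le1$, summing over $z$ gives
\begin{equation}\label{eq:II}
I'\le I+\kappa\av\cN .
\end{equation}

By \eqref{eq:aM} and the regularity of $\beta$,
\[
\norm{(\beta(a-\tilde a)^*\xi)(x)}\le\sum_z\norm{a^*(\chi_z^2\beta(x,\cdot))J_z\xi}\lesssim\sum_z\av{x-z}^{-4}\av{\cM_zJ_z}^{1/2}.
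\]
The square of the left side therefore has integral $O(I')$. Together with \eqref{eq:jensen} and \eqref{eq:II}, this yields
\begin{equation}\label{eq:Nbup}
\av{\cN_b}\lesssim\norm{\tilde b\xi}^2+I+\kappa\av\cN .
\end{equation}
The linear term satisfies
\begin{equation}\label{eq:lin}
\eps^{-1/2}|\av{\phi-\tilde\phi}|\lesssim\eps^{-1/2}\sum_z\norm{J_z\xi}\,\norm{J_z\chi_za\xi}\le\sqrt{\delta II'}\le\sqrt\delta\,(I+\kappa\av\cN).
\end{equation}
For small $\delta$, \eqref{eq:jensen} and \eqref{eq:lin} give $\av\cA\ge\norm{\tilde b\xi}^2+\frac12I-\kappa\av\cN$. Inserting this in \eqref{eq:Nbup}, we get $\av{\cN_b}\le C\av\cA+C\kappa\av\cN$. By \eqref{eq:compare}, $\kappa\av\cN\lesssim\delta\av{\cN_b}+\eps L^3$, and we absorb the first term by decreasing $\delta$.

At $t=0$ we have $\tilde\BB=0$, and the upper bound follows from \eqref{eq:lin} and $I\le\av\cN$.
\end{proof}

We fix this $\delta$ from now on.

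\begin{prop}\label{th:regimes}
Let $Z$ be $\cK$ or an operator from \eqref{eq:Z}, and let $P$ be a term of \eqref{eq:P}. Then
\begin{enumerate}
\item[(i)] $\tilde P$ and $[Z,\tilde P]$ are $O(\nu)$ for $\eps\nu\ge1$;
\item[(ii)] $\tilde P-P$ and $[Z,\tilde P-P]$ are $O(\eps\nu^2)$ for $\eps\nu\le1$.
\end{enumerate}
\end{prop}
\begin{proof}
We drop the index $z$, and let $e$ be any bump. Three commutators are needed. First,
\[
[-\Delta,A]=[-\Delta,\chi]G_0\chi+\chi G_0[-\Delta,\chi]
\]
is bounded and supported in the cell. Hence $[\cK,\cM]=O(\nu)$. Second, $[\dG(e),\cM]=\dG(\chi[e,G_0]\chi)$. The operator $G_0^{-1/2}[e,G_0]G_0^{-1/2}$ is bounded, because multiplication by $e$ is bounded on $H^1$. So this commutator is $O(\nu)$, and
\begin{equation}\label{eq:eM}
|\av{\eta,[\dG(e),\cM]\zeta}|\lesssim\norm{\cM^{1/2}\eta}\,\norm{\cM^{1/2}\zeta}.
\end{equation}
Third, $[a^\#(e),\cM]=\pm a^\#(Ae)$, where $Ae=\chi g$ with $\norm g_{H^1}\lesssim1$.

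Now use $[Y,R]=-\kappa R[Y,\cM]R$, together with \eqref{eq:aM} and \eqref{eq:eM}. We obtain
\begin{equation}\label{eq:commR}
[\cK,R]=O(\eps\nu)R,\qquad[\dG(e),R]=O(1)R^{1/2},\qquad[a^\#(e),R]=O(\sqrt\eps)R .
\end{equation}

(i) Each $\eps\tilde P$ is a linear combination of boundedly many products of factors $U$ of the forms
\[
R_z,\qquad\sqrt\eps\,R_za(e'),\qquad\sqrt\eps\,a^*(e')R_z,
\]
with $e'$ a bump at $z$. For the linear terms we use here that $1-J^2=2R-R^2$. By \eqref{eq:aM}, the operators $\sqrt\eps\,R_z^{1/2}a(e')$ and $\sqrt\eps\,R_z^{1/2}a(\bar ee')$ are bounded. Also $[\cK,a(e')]=a(\Delta e')=O(\nu^{1/2})$. So \eqref{eq:commR} gives, for $\eps\nu\ge1$,
\[
U=O(1),\qquad[\dG(e),U]=O(1),\qquad[a^\#(e),U]=O(\sqrt\eps),\qquad[\cK,U]=O(\eps\nu).
\]
For $Z$ running through the list \eqref{eq:Z}, the commutator $[Z,U]$ is therefore $O(1)$, $O(\sqrt{\eps\nu})$, $O(\sqrt{\eps\nu}+\eps\nu)$, $O(\eps\nu)$ and $O(\eps)$, respectively. All of these are $O(\eps\nu)$. The Leibniz rule proves (i).

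(ii) Let $Z$ have degree $k$. For $\eps\nu\le1$, the three commutators above give
\[
[Z,\cM]=O(\eps^{(k-2)/2}\nu^{k/2})=O(\nu),\qquad[Z,a^\#(e)]=O(\eps^{(k-2)/2}\nu^{(k-1)/2})=O(\nu^{1/2}).
\]
Hence $J$ and $[Z,J]$ are $O(\eps\nu)$, while $a^\#(e)$ and $[Z,a^\#(e)]$ are $O(\nu^{1/2})$. If $P$ is quadratic, every term of $\tilde P-P$ contains two fields and at least one factor $J$. If $P$ is linear, then $\tilde P-P$ is $\eps^{-1/2}$ times one field and two factors $J$. By the Leibniz rule, the resulting bounds are $\eps\nu^2$ and $\eps^{3/2}\nu^{5/2}\le\eps\nu^2$.
\end{proof}

\subsection{Proof of the Main Results}
\begin{proof}[Proof of Lemma~\ref{th:fluct}]
By \eqref{eq:number}, $\cD\cA=\cD\big(\sum_j\lambda_j\tilde P_j\big)$. This is a local sum of the operators $\tilde P_j$, with coefficients $\dot\lambda_j$, and of commutators $[Z,\tilde P_j]$. Assign to such a commutator the order $r=\deg Z+\deg P_j-2\in\{1,2,3,4\}$. Then
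\[
[Z,P_j]=O(\eps^{(r-2)/2}\nu^{r/2}),
\]
and for $r=3$ this operator is $\sqrt\eps$ times a sum of monomials of degree $3$.

The terms $\dot\lambda_jP_j$ and the untruncated commutators of order $r\le2$ add up to the left side of \eqref{eq:cancel}, which is zero. Subtracting them, we write $\cD\cA$ as a local sum of operators of three types:
\[
\tilde P-P,\qquad[Z,\tilde P-P]\quad(r\le2),\qquad[Z,\tilde P]\quad(r\ge3).
\]
For $\eps\nu\ge1$ each of them is $O(\nu)$. This follows from Proposition~\ref{th:regimes}(i), since $P$ and, for $r\le2$, $[Z,P]$ are $O(\nu)$ in that range. For $\eps\nu\le1$, Proposition~\ref{th:regimes}(ii) shows that each is $O(\eps\nu^2)$, up to the cubic term $[Z,P]$ when $r=3$. Thus Proposition~\ref{th:local} applies to every term. Summing, we find
\begin{equation}\label{eq:gron}
|\av{\cD\cA}|\lesssim\av{\cN_b}+\eps L^3 .
\end{equation}

Suppose first that $\xi\in\mathfrak D(\cK)\cap\mathfrak D(\cN^2)$. This space is preserved by $e^{-it\cH}$ and by the Weyl operators involved. For fixed $L$ and $\varrho$, the operator $\cA$ is bounded relative to $\cN$, and the series above converge relative to $\cN^2$. The commutator identities hold on vectors with finitely many particles and $H^2$ components, which form a core for $\cK+\cN^2$. Hence $\frac d{dt}\av{\xi_t,\cA\xi_t}=\av{\xi_t,(\cD\cA)\xi_t}$.

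Now \eqref{eq:gron}, Proposition~\ref{th:coercive} and Gr\"onwall's lemma prove \eqref{eq:goal}. The bound extends to $\xi\in\mathfrak D(\cN^{1/2})$ by density, since $\xi\mapsto\xi_t$ is continuous on that space. The lemma follows from \eqref{eq:goal} and \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{th:Hartree}, Lemma~\ref{th:fluct} applies. This is the only use of Assumption~\ref{ass:stable}. Let $\Gamma_t$ be the operator with kernel $(\varrho L^3)^{-1}\av{a_y\psi_t,a_x\psi_t}$. We have
\[
\av{a_y\psi_t,a_x\psi_t}=\varrho\,u_t(x)\overline{u_t(y)}+\sqrt\varrho\,\big(u_t(x)\overline{f_t(y)}+f_t(x)\overline{u_t(y)}\big)+\av{a_y\xi_t,a_x\xi_t}.
\]
Since $\norm{u_t}_2^2=L^3$, it follows that
\[
\norm{\Gamma_t-\Pi_{u_t}}_{\Tr}\le\frac{2\norm{f_t}_2}{\sqrt{\varrho L^3}}+\frac{\av{\xi_t,\cN\xi_t}}{\varrho L^3}\lesssim\sqrt{\mathfrak n+\eps^2}+\mathfrak n+\eps .
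\]
Moreover, $\norm{\gamma_t-\Gamma_t}_{\Tr}=|1-\Tr\,\Gamma_t|\le\norm{\Gamma_t-\Pi_{u_t}}_{\Tr}$. This proves \eqref{eq:main} for $\mathfrak n\le1$. For $\mathfrak n>1$ we use that its left side is at most $2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:sharp}]
Here $u_t=e^{-it\mathfrak b}$, and $\gamma_t$ commutes with translations. With $e_0=L^{-3/2}$ the constant mode, we get
\[
\varrho\norm{\gamma_t-\Pi_{u_t}}_{\Tr}=2\varrho\big(1-\av{e_0,\gamma_te_0}\big)=2L^{-3}\big(\av{\xi_t,\cN\xi_t}-\norm{a(e_0)\xi_t}^2\big).
\]
By \eqref{eq:goal} and Proposition~\ref{th:Bog}, $\norm{a(e_0)\xi_t}^2\lesssim1+\eps L^3$. By \eqref{eq:compare}, the right side is therefore $2L^{-3}\norm{\beta'}_{\HS}^2+O(\sqrt\eps+L^{-3})$.

Up to diagonal phase factors, $\Theta^{-1}$ acts at momentum $p$ as $e^{-it\mathbf L}$, where
\[
\mathbf L=\begin{pmatrix}|p|^2+\hat V(p)&\hat V(p)\\-\hat V(p)&-|p|^2-\hat V(p)\end{pmatrix},\qquad\mathbf L^2=E_{\rm Bog}(p)^2 .
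\]
So $\beta'$ is a Fourier multiplier of modulus $|\hat V\sin(tE_{\rm Bog})/E_{\rm Bog}|$, and $2L^{-3}\norm{\beta'}_{\HS}^2$ is a Riemann sum converging to $\mathcal I(t)$. The integrand is continuous and equals $\hat V(0)^2t^2>0$ at $p=0$, so $\mathcal I(t)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:macro}]
Approximate $\Psi$ in $L^2$ by smooth normalised functions bounded by $2\norm\Psi_{L^\infty}$. This changes $\mathfrak d_\varrho$ and $\mathfrak e_\varrho$ by arbitrarily small amounts and does not change $\Delta_\varrho(T)$. We may thus assume that $\Psi$ is smooth and $\mathfrak d_\varrho<1$.

For a unit vector $\psi$ and $w\in L^2(\Lambda_L)$, define
\[
\dist(\psi,w)=(\varrho L^3)^{-1/2}\norm{a\psi-\sqrt\varrho\,w\otimes\psi}.
\]
Its square is the fraction of excitations $\mathfrak n$ of $\psi$ relative to $w$. The density matrix of $\psi$ and $\Pi_w$ are partial traces of the projections onto $a\psi$ and $w\otimes\psi$. So, if $\norm w_2^2=L^3$,
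\begin{equation}\label{eq:dist}
\norm{\gamma_t-\Pi_w}_{\Tr}\le2\dist(\psi_t,w),\qquad\norm{\Pi_{u_t}-\Pi_w}_{\Tr}\le2L^{-3/2}\norm{u_t-w}_2 .
\end{equation}

(i) Let $\tilde u$ be as in Proposition~\ref{th:slow}. For large $L$, Lemma~\ref{th:fluct} applies to $\tilde u$ with $M=\norm\Psi_{L^\infty}+1$. The proof of Theorem~\ref{th:main} gives
\begin{equation}\label{eq:tilde}
\norm{\gamma_t-\Pi_{\tilde u_t}}_{\Tr}\le C\big(\dist(\psi_0,\tilde u_0)+\eps\big).
\end{equation}
We claim that also
\begin{equation}\label{eq:stab}
\norm{u_t-\tilde u_t}_2\le C\norm{u_0-\tilde u_0}_2 .
\end{equation}
By continuity of the flow in $L^2$ at fixed $L$, we may take $u_0$ smooth. Let $\psi'_t$ be the evolution of $\cW(\sqrt{\varrho'}u_0)\Omega$ at an auxiliary density $\varrho'$. Lemma~\ref{th:fluct}, applied to $\tilde u$, gives
\[
\dist(\psi'_t,\tilde u_t)\le C\big(L^{-3/2}\norm{u_0-\tilde u_0}_2+\varrho'^{-1/2}\big).
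\]
Applied to $u$ at fixed $L$, it gives $\dist(\psi'_t,u_t)\to0$ as $\varrho'\to\infty$. The triangle inequality proves \eqref{eq:stab}. Now (i) follows from \eqref{eq:dist}, \eqref{eq:tilde} and \eqref{eq:stab}.

(ii) We use a modulated energy, in the spirit of \cite{Br}. Take $w_t$ from \eqref{eq:w}, and let $n_0=|w_0|^2$ and $U_0=V_L*n_0$. As $L\to\infty$, the functions $U_0-\mathfrak bn_0$, $\nabla U_0$ and $\Delta w_t$ tend to zero uniformly for $t\le T$. Set
\[
\mathcal E=\cH+\frac\eps2V_L(0)\,\cN-\dG(U_0)+\frac\varrho2\int U_0n_0=\cK+\frac\varrho2\iint V_L(x-y)\,\mathfrak m(dx)\,\mathfrak m(dy),
\]
where $\mathfrak m=\eps\sum_i\delta_{x_i}-n_0\,dx$. Let $\widehat W_x=\eps\sum_iV_L(x-x_i)$. Since $0\le\hat V\le\norm V_{L^1}$, Parseval's identity gives
\begin{equation}\label{eq:mod}
\cK\le\mathcal E,\qquad\varrho\int\big(\widehat W_x-U_0(x)\big)^2dx\le2\norm V_{L^1}\mathcal E .
\end{equation}

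Write $\av\cdot_t$ for expectation in $\psi_t$. Only the term $\dG(U_0)$ of $\mathcal E$ is not conserved. Hence
\[
\Big|\frac d{dt}\av{\mathcal E}_t\Big|\le2\norm{\nabla U_0}_\infty\av\cN_0^{1/2}\av{\mathcal E}_t^{1/2}.
\]
At $t=0$ we have $\av\cN_0\lesssim\varrho L^3$ and $L^{-3}\int U_0n_0\to\mathfrak b\norm\Psi_{L^4}^4$. Also, $(\varrho L^3)^{-1}\av{\dG(U_0)}_0$ differs from $L^{-3}\int U_0n_0$ by $O(\dist(\psi_0,w_0))$. Therefore
\begin{equation}\label{eq:modbound}
\limsup_{L\to\infty}\ \sup_{t\le T}\frac{\av{\mathcal E}_t}{\varrho L^3}\le\mathfrak e_\varrho+C(\mathfrak d_\varrho+\eps).
\end{equation}

The vector $Y_t(x)=(a_x-\sqrt\varrho\,w_t(x))\psi_t$ solves
\[
i\partial_tY_t=(\cH-\Delta_x+\widehat W_x)Y_t+\sqrt\varrho\,\big[(\widehat W_x-\mathfrak bn_0)w_t-\Delta w_t\big]\psi_t ,
\]
and the operator acting on $Y_t$ is self-adjoint in each particle sector. Duhamel's formula, \eqref{eq:mod} and \eqref{eq:modbound} give
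\[
\limsup_{L\to\infty}\ \sup_{t\le T}\dist(\psi_t,w_t)\le\mathfrak d_\varrho+CT\sqrt{\mathfrak e_\varrho+\mathfrak d_\varrho+\eps}.
\]

For the Hartree solution, replace $\av{\mathcal E}_t/\varrho$ by $\mathscr E[u_t]-\int U_0|u_t|^2+\frac12\int U_0n_0$ and $\mathfrak m$ by $(|u_t|^2-n_0)\,dx$. Then \eqref{eq:mod} and \eqref{eq:modbound} hold with $W_t$ in place of $\widehat W$, for the same reasons. Since
\[
i\partial_t(u_t-w_t)=h_t(u_t-w_t)+(W_t-\mathfrak bn_0)w_t-\Delta w_t,
\]
the quantity $L^{-3/2}\norm{u_t-w_t}_2$ obeys the same bound as $\dist(\psi_t,w_t)$. We conclude by \eqref{eq:dist}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Br} Y.~Brenier, \emph{Convergence of the Vlasov--Poisson system to the incompressible Euler equations}, Comm. Partial Differential Equations 25 (2000).
\bibitem{CCMP} E.~Caglioti, S.~Caprino, C.~Marchioro, M.~Pulvirenti, \emph{The Vlasov equation with infinite mass}, Arch. Ration. Mech. Anal. 159 (2001).
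\bibitem{CMP} E.~Caglioti, C.~Marchioro, M.~Pulvirenti, \emph{Non-equilibrium dynamics of three-dimensional infinite particle systems}, Comm. Math. Phys. 215 (2000).
\bibitem{CLS} L.~Chen, J.~O.~Lee, B.~Schlein, \emph{Rate of convergence towards Hartree dynamics}, J. Stat. Phys. 144 (2011).
\bibitem{DFPP} D.-A.~Deckert, J.~Fr\"ohlich, P.~Pickl, A.~Pizzo, \emph{Dynamics of sound waves in an interacting Bose gas}, Adv. Math. 293 (2016).
\bibitem{DSS} B.~Dodson, A.~Soffer, T.~Spencer, \emph{The nonlinear Schr\"odinger equation on $\Z$ and $\R$ with bounded initial data: examples and conjectures}, arXiv:2003.08849.
\bibitem{Doi} S.~Doi, \emph{Remarks on the Cauchy problem for Schr\"odinger-type equations}, Comm. Partial Differential Equations 21 (1996).
\bibitem{F} D.~Ferretti, \emph{Locally uniform-in-time control for the effective dynamics of weakly interacting bosons in the iterated high-density thermodynamic limit}, arXiv:2612.11427.
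\bibitem{FK} D.~Ferretti, K.~Koskinen, \emph{Effective dynamics for weakly interacting bosons in an iterated high-density thermodynamic limit}, arXiv:2510.00839.
\bibitem{FPS} L.~Fresta, M.~Porta, B.~Schlein, \emph{Effective dynamics of extended Fermi gases in the high-density regime}, Comm. Math. Phys. 401 (2023).
\bibitem{FD} J.~Fritz, R.~L.~Dobrushin, \emph{Non-equilibrium dynamics of two-dimensional infinite particle systems with a singular interaction}, Comm. Math. Phys. 57 (1977).
\bibitem{GV} J.~Ginibre, G.~Velo, \emph{The classical field limit of scattering theory for non-relativistic many-boson systems I}, Comm. Math. Phys. 66 (1979).
\bibitem{GMM} M.~Grillakis, M.~Machedon, D.~Margetis, \emph{Second-order corrections to mean field evolution of weakly interacting bosons I}, Comm. Math. Phys. 294 (2010).
\bibitem{H} K.~Hepp, \emph{The classical limit for quantum mechanical correlation functions}, Comm. Math. Phys. 35 (1974).
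\bibitem{LPS} J.~Lampart, P.~Pickl, S.~Spruck, \emph{Effective dynamics for the Bose polaron in the large-volume mean-field limit}, arXiv:2604.11976.
\bibitem{LRZ} M.~Lemm, S.~Rademacher, J.~Zhang, \emph{Local enhancement of the mean-field approximation for bosons}, arXiv:2412.13868.
\bibitem{LNS} M.~Lewin, P.~T.~Nam, B.~Schlein, \emph{Fluctuations around Hartree states in the mean-field regime}, Amer. J. Math. 137 (2015).
\bibitem{PPS} S.~Petrat, P.~Pickl, A.~Soffer, \emph{Derivation of the Bogoliubov time evolution for a large volume mean-field limit}, Ann. Henri Poincar\'e 21 (2020).
\bibitem{RS} I.~Rodnianski, B.~Schlein, \emph{Quantum fluctuations and rate of convergence towards mean field dynamics}, Comm. Math. Phys. 291 (2009).
\bibitem{Sh} D.~Shale, \emph{Linear symmetries of free boson fields}, Trans. Amer. Math. Soc. 103 (1962).
\bibitem{Z} M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.
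\end{thebibliography}

\end{document}
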